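\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\title{The $R$- and $S$-transforms of all orders for products of free operators}
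\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $R$-transforms of every order and every genus of a product of two free random variables. The answer is a finite sum over coloured ribbon graphs and needs no assumption on the factors. At order two and genus zero it is a recent formula of Arizmendi, Lionni and Sigarreta. We also extend Voiculescu's $S$-transform to all orders and genera: on variables with non-zero mean, we give an explicit and explicitly invertible transform that turns products into sums.

In the Appendix we obtain all terms of the $1/d$ expansion of the finite free cumulants of a finite free multiplicative convolution.
\end{abstract}

\section{Introduction}

Two transforms govern the arithmetic of free random variables. The $R$-transform $R_c(x)=\sum_{k\ge1}\kappa^c_kx^{k-1}$ is additive for sums. For a variable with non-zero mean, the $S$-transform is defined by requiring $yS_c(y)$ to be the compositional inverse of $xR_c(x)$, and it is multiplicative for products \cite{V87,NS06}. Together they describe the limiting spectra of sums and products of large unitarily invariant random matrices.

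Finer information on such matrices is carried by free cumulants of higher order. Those of order two control the covariances of traces \cite{MS06}, and those of order $n$ control their $n$-th classical cumulants \cite{CMSS07}. Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS} found the functional relations between these cumulants and the moments. They also introduced a genus $g\in\{0,\frac12,1,\dots\}$, which records the corrections in the size of the matrices. A variable $c$ thus has cumulants $\kappa^c_{g;k_1,\dots,k_n}$, which we collect in the formal series
\[
R^c_{g,n}(x_1,\dots,x_n)=\sum_{k_i\ge1}\kappa^c_{g;k_1,\dots,k_n}\prod_{i=1}^n x_i^{k_i-1},
\qquad
T^c_{g,n}(x_1,\dots,x_n)=\sum_{k_i\ge1}\kappa^c_{g;k_1,\dots,k_n}\prod_{i=1}^n \frac{x_i^{k_i}}{k_i}.
\]
In particular $R^c_{0,1}=R_c$ and $R^c_{g,n}=\partial_{x_1}\cdots\partial_{x_n}T^c_{g,n}$.

All of these series are additive for sums of free variables. For products, the cumulants are given by a convolution over partitioned permutations, which is hard to evaluate. Arizmendi, Lionni and Sigarreta \cite{ALS} recently evaluated it for $(g,n)=(0,2)$. Let $C_1,C_2$ be the unique power series with
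\begin{equation}\label{sub}
C_1(x)=R_b\big(xC_2(x)\big),\qquad C_2(x)=R_a\big(xC_1(x)\big).
\end{equation}
Put $u(x)=xC_1(x)$, $v(x)=xC_2(x)$, $u_i=u(x_i)$, $v_i=v(x_i)$ and
\[
D(x_1,x_2)=1-x_1x_2\,\frac{R_a(u_1)-R_a(u_2)}{u_1-u_2}\cdot\frac{R_b(v_1)-R_b(v_2)}{v_1-v_2}.
\]
In integrated form, their main theorem states that\footnote{In \cite{ALS}, $C_1$ and $C_2$ are defined as series of mixed cumulants, and \eqref{sub} is proved under a condition on the means (Proposition 4.2 there). All coefficients are polynomials in the cumulants, so the two definitions always agree.}
\begin{equation}\label{als}
T^{ab}_{0,2}(x_1,x_2)=-\log D(x_1,x_2)+T^a_{0,2}(u_1,u_2)+T^b_{0,2}(v_1,v_2).
\end{equation}
We know of no functional expression for two general factors when $n\ge3$ or $g\ge1$. Our first result gives one for every $(g,n)$. Throughout, ``free'' means free of all orders and genera. The case $g=0$ also applies to the higher-order freeness of \cite{CMSS07}; see Remark \ref{rem:cmss}.

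\begin{mthm}\label{main1}
Let $a$ and $b$ be free. Then $R_{ab}=C_1C_2$, and for every $(g,n)\ne(0,1)$,
\[
T^{ab}_{g,n}(x_1,\dots,x_n)=-\delta_{g,0}\,\delta_{n,2}\log D(x_1,x_2)+\sum_{\Gamma\in\cD_{g,n}}\frac{\wt(\Gamma)}{|\Aut\Gamma|}.
\]
Here $\cD_{g,n}$ is the finite set of diagrams of Definition \ref{def:diagram}. The weight $\wt(\Gamma)$, given in Definition \ref{def:weight}, is a product of divided differences of the transforms of $a$ and $b$ at the points $u_i$ and $v_i$, of powers of the $x_i$, and of one factor $1/D(x_i,x_j)$ for each edge.
\end{mthm}

The set $\cD_{0,2}$ has two elements, and they give the last two terms of \eqref{als}.

At first order, the most useful description of a product is the $S$-transform, because it linearizes the operation. Our second result does the same at every order. To a variable $c$ with $R_c\ne0$ we attach functions $L^c_{g,n}(x_1,\dots,x_n)$ by an explicit formula (Definition \ref{def:L}). Write $y_c(x)=xR_c(x)$ and $y_i=y_c(x_i)$. In genus zero the formula is a sum over the hypertrees $\cT$ on $\{1,\dots,n\}$:
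\begin{equation}\label{trees}
L^c_{0,n}=\sum_{\cT}\prod_{i=1}^n\Big(-\frac{\partial}{\partial y_i}\Big)^{\deg_\cT(i)-1}
\Bigg[\prod_{i=1}^n\frac{1}{x_i\,y_c'(x_i)}\prod_{A\in\cT}\widetilde W_{0,|A|}(x_A)\Bigg]-\frac{\delta_{n,2}}{(y_1-y_2)^2},
\end{equation}
where $\widetilde W_{0,m}=x_1\cdots x_m\big(R^c_{0,m}+\delta_{m,2}(x_1-x_2)^{-2}\big)$.

\begin{mthm}\label{main2}
The following statements hold, with $(g,n)\neq(0,1)$ throughout.

\smallskip\noindent\textbf{a)} If $c$ has non-zero mean, then $L^c_{g,n}=\ell^c_{g,n}(y_1,\dots,y_n)$ for a symmetric power series $\ell^c_{g,n}$. Every choice of a series $S$ with $S(0)\neq0$ and of symmetric series $\ell_{g,n}$ comes from exactly one system of cumulants with non-zero mean, which is given by formula \eqref{inverse} below.

\smallskip\noindent\textbf{b)} If $a$ and $b$ are free and have non-zero means, then
\[
S_{ab}=S_a\,S_b\qquad\text{and}\qquad \ell^{ab}_{g,n}=\ell^a_{g,n}+\ell^b_{g,n}.
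\]

\noindent\textbf{c)} More generally, if $a$ and $b$ are free and $R_{ab}\ne0$, then
\[
L^{ab}_{g,n}(x_1,\dots,x_n)=L^a_{g,n}(u_1,\dots,u_n)+L^b_{g,n}(v_1,\dots,v_n),
\]
and these identities determine the $R^{ab}_{g,n}$ by induction on $2g-2+n$.
\end{mthm}

The condition in c) holds exactly when one factor has non-zero mean and the other has a non-zero $R$-transform. It therefore includes the case of a vanishing mean treated at first order by Rao and Speicher \cite{RS07}. The remaining cases are covered by Main Theorem \ref{main1}. No transform that determines the distribution can linearize all products (Remark \ref{rem:sharp}).

Several ingredients come from earlier work. Up to signs, the formula defining $L^c_{g,n}$ is the $x$--$y$ duality of topological recursion \cite{BCGLS,H22,ABDKS1} for the pair $(\log x,\,xR_c(x))$, with the correction for logarithmic singularities described in \cite{ABDKS2}. If one factor has $\ell_{g,n}=0$ for all $n\ge2$, then Main Theorem \ref{main2} is in essence the factorization of symplectic duality through two $x$--$y$ dualities, due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS2}. What we add is that the whole dual system is the logarithm of the eigenvalue of a central element of the symmetric group algebra. This is what makes it additive for two arbitrary factors. Logarithms of normalized characters and of Bessel generating functions were used to study Gaussian fluctuations by Bufetov and Gorin \cite{BG18} and, for products of matrices, by Gorin and Sun \cite{GS}. Our computation uses the operators of \cite{OP06} in the manner of \cite{BDKS}, and a residue calculation modelled on the Frobenius formula and its extension in \cite{RSn08}.

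The proof of Main Theorem \ref{main1} starts from a Gaussian matrix integral with an external field, of a kind known in the enumeration of maps \cite{DI93,AC14}. We expand it around its critical point, as is done for Kontsevich's integral \cite{K92}. Combinatorially, this corresponds to the reduction of maps to finitely many schemes \cite{CMS09}.

Sections \ref{s2} and \ref{s3} contain the combinatorial and probabilistic definitions. Section \ref{s4} collects preliminary results, and Section \ref{s5} proves the two theorems. Section \ref{s6} treats low orders, free Poisson factors and centred factors. The Appendix concerns finite free probability.

\section{Diagrams, hypertrees and residues}\label{s2}

We write $[n]=\{1,\dots,n\}$, $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\varsigma(z)/z$. Genera always range over the non-negative half-integers.

\subsection{Diagrams}

A \emph{ribbon graph} is a finite graph with a cyclic order of the half-edges at each vertex. It may be disconnected and may have loops and multiple edges. Its \emph{faces} are the boundary components of the associated oriented surface. A vertex of degree $d\ge1$ has $d$ corners, each lying in one face. An isolated vertex has one corner and a face of its own.

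\begin{defn}\label{def:diagram}
A \emph{diagram} is a ribbon graph with faces labelled $1,\dots,n$, together with a partition of its vertices into \emph{clusters}. Each cluster $B$ has a colour, $a$ or $b$, and a genus $h_B$. Its number of vertices is denoted by $m_B$. We require that:
\begin{enumerate}
\item the graph becomes connected when the vertices of each cluster are identified;
\item if $(h_B,m_B)=(0,1)$, then the vertex of $B$ has degree at least $3$.
\end{enumerate}
If the diagram has $e$ edges, its genus $g$ is defined by
\begin{equation}\label{genus}
2g-2+n=e+\sum_B(2h_B-2+m_B).
\end{equation}
Isomorphisms preserve all of these data. We let $\cD_{g,n}$ be the set of isomorphism classes.
\end{defn}

\begin{lem}\label{lem:finite}
Every diagram has $g\ge\sum_Bh_B$. Each $\cD_{g,n}$ is finite, and $\cD_{0,1}$ is empty. The set $\cD_{0,2}$ consists of one diagram of each colour, namely a cluster of genus zero made of two isolated vertices.
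\end{lem}

\begin{proof}
Let the ribbon graph have $\nu$ vertices, $\gamma$ clusters, and $\eta$ components of total genus $g'$. Euler's relation $\nu-e+n=2\eta-2g'$ gives $g=g'+\sum_Bh_B+(\nu-\eta-\gamma+1)$. The bracket is the cycle rank of the incidence graph between components and clusters. That graph is connected, so the bracket is non-negative.

Let $\deg B$ be the sum of the degrees in $B$. The right side of \eqref{genus} equals $\sum_B(2h_B-2+m_B+\frac12\deg B)$. By condition 2, a summand is at least $\frac12$ if $\deg B\geq1$, and at least $0$ otherwise. By condition 1, a cluster with $\deg B=0$ is the whole diagram. The remaining claims follow.
\end{proof}

\subsection{Connected parts and hypertrees}\label{ss:conn}

Given quantities $F_I$ indexed by the non-empty subsets $I\subset[n]$, their \emph{connected parts} $F_I^\circ$ are defined by $F_I=\sum_{\mathcal V}\prod_{B\in\mathcal V}F^\circ_B$, where $\mathcal V$ runs over the partitions of $I$. A \emph{hypertree} on $[n]$ is a set $\cT$ of subsets of $[n]$, each of size at least two, whose incidence graph with $[n]$ is a tree. We write $\deg_\cT(i)$ for the number of members of $\cT$ that contain $i$.

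Take variables $t_i,w_i$ and set
\[
\int_iF=\int_{t_i-\hbar w_i/2}^{t_i+\hbar w_i/2}F(t)\,dt:=\hbar w_i\,\cS(\hbar w_i\partial_{t_i})F(t_i).
\]
Given symmetric functions $W_{h,m}$ of $m\geq1$ variables and a symmetric kernel $\beta$ of two variables, put
\begin{equation}\label{EI}
E_I(w)=\exp\Bigg(\sum_{h,m}\frac{\hbar^{2h-2+m}}{m!}\sum_{i_1,\dots,i_m\in I}\int_{i_1}\!\!\cdots\!\int_{i_m}W_{h,m}
-\sum_{i\in I}w_iW_{0,1}(t_i)+\sum_{\substack{i,j\in I\\ i<j}}\int_i\int_j\beta\Bigg).
\end{equation}
The $s$-th integral acts on the $s$-th argument. The exponent is $O(\hbar)$, and it involves $W_{0,1}$ only through its derivatives. Let $\widetilde W_{g,n}=W_{g,n}+\delta_{g,0}\delta_{n,2}\beta$.

\begin{lem}\label{lem:conn}
There is an expansion
\[
\frac{E^\circ_{[n]}(w)}{\hbar^n\,w_1\cdots w_n}=\sum_{g\ge0}\hbar^{2g-2+n}E_{g,n}(w),
\]
with $E_{0,1}=1/w_1$. For $(g,n)\ne(0,1)$, $E_{g,n}$ is a polynomial in $w$, and:

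\smallskip\noindent\textbf{a)} $E_{g,n}-\widetilde W_{g,n}$ vanishes at $w=0$ and involves only the $W_{h,m}$ with $2h-2+m<2g-2+n$;

\smallskip\noindent\textbf{b)} $E_{0,n}=\sum_\cT\prod_iw_i^{\deg_\cT(i)-1}\prod_{A\in\cT}\widetilde W_{0,|A|}(t_A)$.
\end{lem}

\begin{proof}
Expand the exponent of \eqref{EI} in $\hbar$ and $w$, counting $\beta$ as a term of type $(h,m)=(0,2)$. Each term has $m$ legs $i_1,\dots,i_m$ and is divisible by $w_{i_1}\cdots w_{i_m}$. Its order in $\hbar$ is $2h-2+2m+2s>0$, where $2s$ is the number of further factors $\hbar w_i$ produced by $\cS$. If $(h,m)=(0,1)$, then $s\ge1$.

The connected part consists of those products of terms whose legs connect $[n]$. Apart from the empty product when $n=1$, such a product has a leg at every $i$. It contributes to the genus $g$ given by either of the equivalent relations
\[
g=\sum(h+s)+\Big(\sum(m-1)-(n-1)\Big),\qquad 2g-2+n=\sum(2h-2+m+2s)+\Big(\sum m-n\Big).
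\]
All summands and both large brackets are non-negative. This gives the expansion and the polynomiality. The first relation shows that $g=0$ exactly for hypertrees with all $h=s=0$, which is b). If $\sum m=n$, connectivity forces a single term with $m=n$, and those with $s=0$ add up to $\widetilde W_{g,n}$. Every other product has a spare factor $w_i$, and the second relation shows that its terms have $2h-2+m<2g-2+n$. This is a).
\end{proof}

\subsection{Iterated residues}

Let $\cR_n$ be the ring $\CC[[y_1,\dots,y_n]]$ with the elements $y_i$ and $y_i-y_j$ inverted. We embed it in the field of iterated Laurent series by expanding in $|y_1|\ll\dots\ll|y_n|$. For $G\in\cR_n$, let $\Res G\,dy$ be the coefficient of $y_1^{-1}\cdots y_n^{-1}$, where $dy=dy_1\cdots dy_n$. We use four elementary facts.
\begin{itemize}
\item Partial derivatives have zero residue.
\item The residue of a product of functions of disjoint sets of variables is the product of the residues.
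\item An invertible change of coordinate $y_i=y(x_i)$ with $y(0)=0$ preserves $\cR_n$ and $\Res$. For $\Res$, apply the one-variable statement $n$ times.
\item The total degrees occurring in $G$ are bounded below. So if $\phi$ is a power series, only finitely many of its monomials contribute to $\Res\phi\, G\,dy$.
\end{itemize}

\section{Higher-order free probability}\label{s3}

\subsection{Moments and cumulants}

For $\pi\in\fS_d$, let $\#\pi$ be the number of cycles and $|\pi|=d-\#\pi$. A \emph{surfaced probability space} \cite[Section 5.5]{BCGLS} is a unital algebra with symmetric $n$-linear forms $\varphi_{g,n}$ that are tracial in each argument. One has $\varphi_{0,1}(1)=1$, and the other forms vanish when an argument is $1$. For $\vec c=(c_1,\dots,c_d)$, let $\varphi_g(\pi)[\vec c\,]$ be the value of $\varphi_{g,\#\pi}$ on the products of the $c_i$ along the cycles of $\pi$. Put
\begin{equation}\label{Phi}
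\Phi(\pi)[\vec c\,]=\sum_{\mathcal V}\prod_{B\in\mathcal V}\sum_g\hbar^{|B|+2g-2+\#(\pi|_B)}\varphi_g(\pi|_B)[\vec c_B],
\end{equation}
where $\mathcal V$ runs over the partitions of $[d]$ into $\pi$-invariant blocks. The \emph{free cumulants} $\kappa_g(\pi)$ are the multilinear forms for which $K(\pi)[\vec c\,]$, built from them as in \eqref{Phi}, satisfies
\begin{equation}\label{mc}
\Phi(\pi)[\vec c\,]=\sum_{\sigma\in\fS_d}K(\sigma)[\vec c\,]\,\hbar^{|\sigma^{-1}\pi|}.
\end{equation}
This is the definition of \cite{BCGLS}, summed over the partitions. Variables are \emph{free} if all their mixed cumulants vanish. We write $\kappa^c_{g;k_1,\dots,k_n}=\kappa_g(\pi)[c,\dots,c]$ when $\pi$ has cycle lengths $k_1,\dots,k_n$. The \emph{mean} of $c$ is $\kappa^c_{0;1}$.

\begin{rem}\label{rem:cmss}
Any two symmetric systems of numbers are the cumulants of a free pair: define the moments on $\CC\langle a,b\rangle$ by \eqref{mc}. In genus zero, \eqref{mc} is the moment-cumulant relation of \cite{CMSS07}, and it involves no data of positive genus. So if $a,b$ are free of all orders in the sense of \cite{CMSS07}, we may declare their cumulants of positive genus to be zero and apply our results with $g=0$.
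\end{rem}

The element $K^c_d=\sum_\pi K(\pi)[c,\dots,c]\,\pi$ is central in $\CC[[\hbar]][\fS_d]$. Let $f_c(\lambda)$ be its eigenvalue in the irreducible representation indexed by the Young diagram $\lambda$. In the power sums $p_1,p_2,\dots$, define
\begin{equation}\label{Z}
Z_c=\exp\Bigg(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_i\ge1}\kappa^c_{g;k_1,\dots,k_n}\prod_{i=1}^n\frac{p_{k_i}}{k_i}\Bigg).
\end{equation}
For a function $F$ on Young diagrams, put $Z[F]=\sum_\lambda\hbar^{-|\lambda|}F(\lambda)\,s_\lambda/H_\lambda$. Here $s_\lambda$ is the Schur function and $H_\lambda$ is the product of the hook lengths.

\subsection{The weight of a diagram}

We denote by $F[z_1,\dots,z_d]$ the divided difference of a power series $F$. For $F=z^k$ it is the complete symmetric polynomial of degree $k-d+1$, so it makes sense when arguments coincide.

\begin{defn}\label{def:weight}
Let $\Gamma$ be a diagram. A corner in face $i$ has the value $u_i$ if its vertex has colour $a$, and $v_i$ if its vertex has colour $b$. The weight $\wt(\Gamma)$ is the product of the following factors.
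\begin{itemize}
\item A cluster of colour $c$ and genus $h$ with $m$ vertices contributes $T^c_{h,m}$, with one argument assigned to each vertex. For an isolated vertex, evaluate that argument at the value of its corner. For a vertex of degree $d\ge1$, differentiate once in that argument and take the divided difference at the values of its $d$ corners.
\item An edge with faces $i$ and $j$ on its two sides, possibly equal, contributes according to the colours of its ends:
\[
\Pi_{aa}=\frac{x_ix_j\,R_b[v_i,v_j]}{D(x_i,x_j)},\qquad
\Pi_{ab}=\Pi_{ba}=\frac{\sqrt{x_ix_j}}{D(x_i,x_j)},\qquad
\Pi_{bb}=\frac{x_ix_j\,R_a[u_i,u_j]}{D(x_i,x_j)}.
\]
\end{itemize}
\end{defn}

The colour changes an even number of times around each face. Hence $\wt(\Gamma)$ is a power series in $x_1,\dots,x_n$, and it is divisible by $x_1\cdots x_n$.

\subsection{The higher-order \texorpdfstring{$S$}{S}-transform}\label{ss:L}

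Let $\epsilon_g(y)=[\hbar^{2g}]\,\cS(\hbar\partial_y)^{-1}\log y$. Thus $\epsilon_0=\log y$, $\epsilon_1=1/(24y^2)$, and $\epsilon_g$ is a constant multiple of $y^{-2g}$ for every $g>0$. We apply Section \ref{ss:conn} to two sets of data.

For a variable $c$, let $E^x_I$ be \eqref{EI} for
\[
t=\log x,\qquad W_{h,m}=x_1\cdots x_mR^c_{h,m},\qquad\beta=\frac{x_1x_2}{(x_1-x_2)^2},
\]
and define $P_{g,n}(w)$ by
\[
\frac{(E^x_{[n]})^\circ(w)}{\prod_i\varsigma(\hbar w_i)}=\sum_g\hbar^{2g-2+n}P_{g,n}(w).
\]
The extra factor $\prod_i\cS(\hbar w_i)^{-1}$ does not affect the conclusions of Lemma \ref{lem:conn}, so they hold for $P_{g,n}$.

By a \emph{family} $\ell$ we mean a choice of a symmetric power series $\ell_{g,n}(y_1,\dots,y_n)$ for every $(g,n)$, including $(0,1)$. For a family, let $E^y_I$ be \eqref{EI} for
\[
t=y,\qquad W_{h,m}=\ell_{h,m}-\delta_{m,1}\,\epsilon_h,\qquad\beta=\frac1{(y_1-y_2)^2},
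\]
and let $Q_{g,n}(w)$ be the corresponding $E_{g,n}(w)$. For $(g,n)\neq(0,1)$ it lies in $\cR_n[w]$.

\begin{defn}\label{def:L}
Suppose that $R_c\ne0$. Put $y_i=y_c(x_i)$, $\partial_{y_i}=y_c'(x_i)^{-1}\partial_{x_i}$ and $\rho_i=\partial_{y_i}\log x_i$. For $(g,n)\ne(0,1)$ define
\begin{equation}\label{forward}
L^c_{g,n}=\sum_{r_i\ge0}\prod_{i=1}^n(-\partial_{y_i})^{r_i}\Big(\rho_1\cdots\rho_n\,[w^r]P_{g,n}\Big)-\frac{\delta_{g,0}\delta_{n,2}}{(y_1-y_2)^2}+\delta_{n,1}\,\epsilon_g(y_1).
\end{equation}
\end{defn}

The sum is finite, and $L^c_{g,n}$ is a quotient of power series in $x_1,\dots,x_n$. Lemma \ref{lem:conn} b) gives \eqref{trees}. By Lemma \ref{lem:conn} a),
\begin{equation}\label{triang}
L^c_{g,n}=\frac{R^c_{g,n}}{y_c'(x_1)\cdots y_c'(x_n)}+\big(\text{terms involving only the }R^c_{h,m}\text{ with }2h-2+m<2g-2+n\big).
\end{equation}
The inversion formula of Main Theorem \ref{main2} is
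\begin{equation}\label{inverse}
x_1\cdots x_n\,R^c_{g,n}=\sum_{r_i\ge0}\prod_{i=1}^n(x_i\partial_{x_i})^{r_i}\Bigg(\frac{[w^r]Q_{g,n}}{\rho_1\cdots\rho_n}\Bigg)-\delta_{g,0}\delta_{n,2}\frac{x_1x_2}{(x_1-x_2)^2},
\end{equation}
where $x_i=y_iS_c(y_i)$ and $Q_{g,n}$ is built from $\ell^c$, with $\ell^c_{0,1}=-\log S_c$.

\section{Preliminary Results for the Proofs of the Main Theorems}\label{s4}

Let $X=\operatorname{diag}(x_1,\dots,x_N)$ with $x_i=\xi_i^2$, and let $U,V$ be $N\times N$ matrices of indeterminates. For $F\in\CC((\hbar))[[\xi,U,V]]$, define the formal Gaussian average
\[
\langle F\rangle=\exp\Big(\hbar\sum_{i,j}\xi_i\xi_j\,\partial_{U_{ij}}\partial_{V_{ji}}\Big)F\,\Big|_{U=V=0},
\]
which converges $\xi$-adically. For a matrix $M$, $Z_c(M)$ denotes $Z_c$ at $p_k=\Tr M^k$. We write $p_\pi$ for the product of the $p_k$ over the cycle lengths $k$ of $\pi$.

Part a) below is the all-genus form of \cite[Theorem 7.9]{CMSS07}, and b) is standard. We include the short proofs.

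\begin{prop}\label{prop:basic}
Let $a$ and $b$ be free, and let $c$ be any variable. Then:

\smallskip\noindent\textbf{a)} $K^{ab}_d=K^a_dK^b_d$, and hence $f_{ab}=f_af_b$;

\smallskip\noindent\textbf{b)} $Z_c=\sum_{d\geq0}\frac{\hbar^{-d}}{d!}\sum_{\pi\in\fS_d}K^c_d(\pi)\,p_\pi=Z[f_c]$;

\smallskip\noindent\textbf{c)} $Z_{ab}(X)=\langle Z_a(U)\,Z_b(V)\rangle$.
\end{prop}

\begin{proof}
a) Place $a$ on the letters $1,\dots,d$ and $b$ on $\bar1,\dots,\bar d$. Let $\hat\pi$ send $i$ to $\bar i$ and $\bar i$ to $\pi(i)$. By \eqref{Phi}, $\Phi(\hat\pi)[a,b,\dots,a,b]=\hbar^d\,\Phi(\pi)[ab,\dots,ab]$. When we apply \eqref{mc} to the left side, freeness leaves only the permutations $\sigma\times\tau$ that preserve both alphabets, with weight $K^a_d(\sigma)K^b_d(\tau)$.

The permutation $(\sigma\times\tau)^{-1}\hat\pi$ exchanges the alphabets, and its square acts on $[d]$ as $\sigma^{-1}\pi\tau^{-1}$. Its length is therefore $d+|(\sigma\tau)^{-1}\pi|$. This proves $K^{ab}_d\zeta=K^a_dK^b_d\zeta$ for $\zeta=\sum_\pi\hbar^{|\pi|}\pi$, and $\zeta=1+O(\hbar)$ is invertible.

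b) The first equality is the exponential formula. The second follows from $p_\pi=\sum_\lambda\chi^\lambda(\pi)s_\lambda$ and $\dim\lambda=d!/H_\lambda$.

c) We have $p_\sigma(U)=\sum_{i_1,\dots,i_d}\prod_sU_{i_si_{\sigma(s)}}$. By Wick's rule, $\langle p_\sigma(U)p_\tau(V)\rangle$ vanishes unless $\sigma$ and $\tau$ lie in the same $\fS_d$. In that case it equals $\hbar^d\sum_{\gamma\in\fS_d}p_{\sigma\gamma\tau\gamma^{-1}}(X)$. Since $K^b_d$ is central, the claim follows from a) and b).
\end{proof}

For $k\ge1$, define an operator on symmetric functions by
\[
\cE_k(w)\,s_\mu=\sum_\lambda(-1)^{\operatorname{ht}(\mu/\lambda)}\,e^{\hbar w\operatorname{ct}(\mu/\lambda)}\,s_\lambda .
\]
The sum is over the border strips $\mu/\lambda$ with $k$ boxes, $\operatorname{ht}$ is the number of rows minus one, and $\operatorname{ct}$ is the average content of the boxes. These are the operators of \cite{OP06}. By the Murnaghan--Nakayama rule, $\cE_k(0)=k\,\partial_{p_k}$. We quote their expression under the boson-fermion correspondence \cite[Section 2]{BDKS}:
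\begin{equation}\label{boson}
\cE_k(w)=[x^k]\,\frac1{\varsigma(\hbar w)}\exp\Big(\sum_{m\ge1}\varsigma(m\hbar w)\frac{p_m}{m}x^{-m}\Big)\exp\Big(\sum_{m\ge1}\varsigma(m\hbar w)\,x^m\partial_{p_m}\Big).
\end{equation}
For a series $Z$ and $k_1,\dots,k_n\geq 1$, put
\[
M_k(Z;w)=\cE_{k_1}(w_1)\cdots\cE_{k_n}(w_n)\,Z\,\big|_{p=0}.
\]
The next two lemmas compute this quantity in two ways. Their identities are read coefficientwise in $\hbar$ and $w$.

\begin{lem}\label{lem:x}
For every variable $c$,
\[
M_k(Z_c;w)=\Res\;E^x_{[n]}(w)\prod_{i=1}^n\frac{e^{w_iy_c(x_i)}\,x_i^{-k_i}}{\varsigma(\hbar w_i)}\,\frac{dx_i}{x_i}.
\]
\end{lem}

\begin{proof}
Insert \eqref{boson} with a variable $x_i$ in the $i$-th factor, and move all derivatives to the right. For each $i<j$ this produces the exponential of
\[
\sum_{m\geq1}\frac{\varsigma(m\hbar w_i)\,\varsigma(m\hbar w_j)}m\Big(\frac{x_i}{x_j}\Big)^m=\int_i\int_j\beta,
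\]
since $\beta(x_i,x_j)=\sum_mm(x_i/x_j)^m$ in our expansion. At $p=0$, the remaining operators evaluate $Z_c$ at $p_m=\sum_i\varsigma(m\hbar w_i)x_i^m=m\sum_i\int_ix^m$. By \eqref{Z}, this value is the exponential of the first sum in \eqref{EI}. Finally, $W_{0,1}=y_c$.
\end{proof}

For the second computation we use the shifted power sums of \cite{KO94},
\[
q_m(\lambda)=\hbar^m\sum_{j\ge1}\Big[(\lambda_j-j+\tfrac12)^m-(-j+\tfrac12)^m\Big].
\]
Given a family $\ell_{g,n}=\sum_k\ell_{g;k_1,\dots,k_n}\prod_i y_i^{k_i-1}$, define a function on Young diagrams by
\begin{equation}\label{fl}
f_\ell=\exp\Bigg(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_i\ge1}\ell_{g;k_1,\dots,k_n}\prod_{i=1}^n\frac{q_{k_i}}{k_i}\Bigg).
\end{equation}
Give $\hbar$ degree $1$ and $q_m$ degree $m$. The exponent has finitely many terms in each degree. All have positive degree except $\ell_{0,1}(0)\,q_1/\hbar=\ell_{0,1}(0)|\lambda|$. Hence $f_\ell(\lambda)\in\CC[[\hbar]]$.

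\begin{lem}\label{lem:y}
For every family $\ell$, with $x(y)=y\,e^{-\ell_{0,1}(y)}$,
\[
M_k(Z[f_\ell];w)=\Res\;E^y_{[n]}(k)\prod_{i=1}^n\frac{e^{w_iy_i}\,x(y_i)^{-k_i}}{\hbar k_i}\,dy_i .
\]
\end{lem}

\begin{proof}
We first treat one operator acting on $Z[F]$, where $F\in\CC[\hbar^{\pm1}][q_1,q_2,\dots]$. Write
\[
y^\pm=y\pm\frac{k\hbar}2,\qquad (y)_k=\prod_{s=1}^k\Big(y+\big(s-\tfrac{k+1}2\big)\hbar\Big),\qquad \Psi(y)=\exp\Big(-\sum_{m\geq1}\frac{q_m}{m\,y^m}\Big),
\]
and let $[y]$ denote the sequence $(y^m)_{m\ge1}$. We claim that $\cE_k(w)Z[F]=Z[A_kF]$, where
\begin{equation}\label{Ak}
A_kF=[y^{-1}]\;\frac{e^{wy}}{\hbar k\,(y)_k}\,\frac{\Psi(y^+)}{\Psi(y^-)}\,F\big(q+[y^+]-[y^-]\big).
\end{equation}
The coefficient of each power of $w$ is expanded at $y=\infty$, and the result is again a polynomial in $q$.

By the definitions, the claim is that
\begin{equation}\label{claim}
(A_kF)(\lambda)=\hbar^{-k}\sum_\mu(-1)^{\operatorname{ht}(\mu/\lambda)}\,\frac{H_\lambda}{H_\mu}\,e^{\hbar w\operatorname{ct}(\mu/\lambda)}F(\mu).
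\end{equation}
Choose $N$ so large that $\lambda_j=0$ for $j>N-k$, and put $z_j=\lambda_j-j+\frac12$ for $j\le N$. We use two classical facts \cite[Chapter I]{Mac}. First,
\[
\frac1{H_\lambda}=\frac{\prod_{i<j}(z_i-z_j)}{\prod_j(z_j+N-\frac12)!}.
\]
Second, adding a border strip of size $k$ amounts to replacing some $z_j$ by $z_j+k$, provided this differs from all the $z_i$, and reordering. The sign of the reordering is $(-1)^{\operatorname{ht}}$, and the average content is $z_j+k/2$. It follows that
\[
(-1)^{\operatorname{ht}(\mu/\lambda)}\frac{H_\lambda}{H_\mu}=\frac1k\Res_{z=z_j}\Omega(z)\,dz,\qquad
\Omega(z)=\prod_{i=1}^N\frac{z+k-z_i}{z-z_i}\,\prod_{s=1}^k\frac1{z+N-\frac12+s}.
\]
The residue is zero if $z_j+k$ is one of the $z_i$. The function $\Omega$ has no other finite poles, because $z+k-z_{N-k+s}=z+N-\frac12+s$.

At $q=q(\lambda)$ we have $\Psi(\hbar z)=\prod_{i\le N}(z-z_i)/(z+i-\frac12)$. With $y=\hbar(z+k/2)$, telescoping gives
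\[
\hbar^{-k}\,\Omega(z)\,dz=\frac{\Psi(y^+)}{\Psi(y^-)}\,\frac{dy}{\hbar\,(y)_k}.
\]
Moreover $q(\mu)=q(\lambda)+[y^+]-[y^-]$ at $z=z_j$. The sum of the finite residues of a rational function is the coefficient of $y^{-1}$ at infinity, so \eqref{claim} follows.

We now iterate. We have $M_k(Z[F];w)=(A_{k_1}\cdots A_{k_n}F)|_{q=0}$, where $A_{k_i}$ uses the variables $w_i,y_i$. The shift of $q$ by $[y_i^+]-[y_i^-]$ multiplies $\Psi(y)$ by $(y-y_i^+)/(y-y_i^-)$, expanded for large $y$. Hence
\begin{equation}\label{iter}
M_k(Z[F];w)=\Res\;F\Big(\sum_i[y_i^+]-[y_i^-]\Big)\prod_{i<j}\frac{(y_j^+-y_i^+)(y_j^--y_i^-)}{(y_j^+-y_i^-)(y_j^--y_i^+)}\,\prod_i\frac{e^{w_iy_i}\,dy_i}{\hbar k_i\,(y_i)_{k_i}},
\end{equation}
with the expansion $|\hbar|\ll|y_1|\ll\dots\ll|y_n|$.

Adding a constant $\gamma$ to $\ell_{0,1}$ multiplies both sides of the lemma by $e^{\gamma\sum k_i}$, so we may assume $\ell_{0,1}(0)=0$. Then $f_\ell=\sum_{j\ge0}F_j$, where $F_j$ is a polynomial that is homogeneous of degree $j$. On either side of \eqref{iter}, $F_j$ contributes a constant times $\hbar^{j+\sum r_i-\sum k_i}$ to the coefficient of $w^r$. So \eqref{iter} holds for $F=f_\ell$.

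It remains to identify the integrand. Let $\int_i$ be the integral from $y_i^-$ to $y_i^+$. By \eqref{fl}, the first factor is the exponential of the first sum in \eqref{EI}, with $\ell_{h,m}$ in place of $W_{h,m}$. Each cross-ratio equals $\exp\int_i\int_j\beta$. Finally,
\[
\log(y_i)_{k_i}=\frac{\varsigma(k_i\hbar\partial_{y_i})}{\varsigma(\hbar\partial_{y_i})}\log y_i=\sum_h\hbar^{2h-1}\int_i\epsilon_h .
\]
Since $W_{0,1}=\ell_{0,1}-\log y=-\log x(y)$, these factors combine to $E^y_{[n]}(k)\prod_ix(y_i)^{-k_i}$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s5}

\subsection{Proof of Main Theorem \ref{main1}}

We expand the average in Proposition \ref{prop:basic} c) around $\mathbf u=\operatorname{diag}(u_i)$ and $\mathbf v=\operatorname{diag}(v_i)$. For every $F$,
\begin{equation}\label{shift}
\langle F(U,V)\rangle=\Big\langle F(\mathbf u+U,\mathbf v+V)\exp\Big(-\frac1\hbar\sum_i\Big(\frac{u_iv_i}{x_i}+C_2(x_i)U_{ii}+C_1(x_i)V_{ii}\Big)\Big)\Big\rangle .
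\end{equation}
Indeed, for $F=\exp\Tr(AU+BV)$ both sides equal $\exp(\hbar\sum_{i,j}\xi_i\xi_jA_{ji}B_{ij})$. This proves \eqref{shift} for monomials, and the general case follows by $\xi$-adic continuity.

For a power series $T$ we have
\begin{equation}\label{taylor}
\Tr T(\mathbf u+U)=\sum_iT(u_i)+\sum_{d\ge1}\frac1d\sum_{i_1,\dots,i_d}T'[u_{i_1},\dots,u_{i_d}]\,U_{i_1i_2}U_{i_2i_3}\cdots U_{i_di_1}.
\end{equation}
To check this for $T=z^k/k$, apply the Euler operator in $U$ and expand $\Tr U(\mathbf u+U)^{k-1}$. We insert \eqref{taylor} in every trace in the exponents of $Z_a(\mathbf u+U)$ and $Z_b(\mathbf v+V)$, and treat separately the terms of degree at most two that come from $T^a_{0,1}$ and $T^b_{0,1}$.

\emph{Constant terms.} Together with the constant in \eqref{shift}, they give $\hbar^{-1}\sum_iG(x_i)$, where
\[
G(x)=T^a_{0,1}(u(x))+T^b_{0,1}(v(x))-u(x)v(x)/x .
\]
By \eqref{sub}, $R_a(u)=v/x$ and $R_b(v)=u/x$. Hence $G'=uv/x^2=C_1C_2$, and $G(0)=0$.

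\emph{Linear terms.} They are $\hbar^{-1}\sum_i(R_a(u_i)U_{ii}+R_b(v_i)V_{ii})$. By \eqref{sub}, they cancel those of \eqref{shift}.

\emph{Quadratic terms.} They are $\frac1{2\hbar}\sum_{i,j}(R_a[u_i,u_j]U_{ij}U_{ji}+R_b[v_i,v_j]V_{ij}V_{ji})$, and we absorb them in the Gaussian average. Put
\[
\Sigma=\xi_i\xi_j\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}R_a[u_i,u_j]&0\\0&R_b[v_i,v_j]\end{pmatrix},\qquad\text{so that}\quad\det(1-\Sigma H)=D(x_i,x_j).
\]
The covariance between $(U_{ij},V_{ij})$ and $(U_{ji},V_{ji})$ changes from $\hbar\Sigma$ to
\[
\hbar\,(1-\Sigma H)^{-1}\Sigma=\hbar\begin{pmatrix}\Pi_{aa}&\Pi_{ab}\\ \Pi_{ba}&\Pi_{bb}\end{pmatrix}.
\]
The average is multiplied by $D(x_i,x_j)^{-1}$ for each $i<j$, and by $D(x_i,x_i)^{-1/2}$ for each $i$.

\emph{Remaining terms.} We apply Wick's rule with the new covariance, as in \cite[Chapter 3]{LZ}. A term of the exponent has a colour $c$, a genus $h$ and $m$ trace factors. Each factor is a term of \eqref{taylor}: either a constant term, which is an isolated vertex, or a cyclic word of length $d$, which is a vertex of degree $d$. A term of the exponent is thus a cluster, with the weight of Definition \ref{def:weight} times $\hbar^{2h-2+m}$. The terms already removed are exactly those excluded by condition 2 of Definition \ref{def:diagram}.

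Pairings produce the edges, and matrix indices are constant along faces. Taking the logarithm imposes condition 1. The factors $1/d$ and $1/m!$ and the factorials of the exponential account for relabellings, so they combine to the inverse order of the automorphism group. The power of $\hbar$ is \eqref{genus}. After labelling the faces we obtain
\begin{equation}\label{logZ}
\begin{split}
\log Z_{ab}(X)={}&\frac1\hbar\sum_iG(x_i)-\frac12\sum_{i,j}\log D(x_i,x_j)\\
&+\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n}\sum_{\Gamma\in\cD_{g,n}}\frac{\wt(\Gamma)(x_{i_1},\dots,x_{i_n})}{|\Aut\Gamma|}.
\end{split}
\end{equation}

By \eqref{Z}, the left side equals $\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n}T^{ab}_{g,n}(x_{i_1},\dots,x_{i_n})$. On both sides, the function summed over $n$ indices is symmetric, independent of $N$, and divisible by each of its arguments. It therefore gives the part of degree $n$ in the power sums $p_1,p_2,\dots$. These are algebraically independent as $N\to\infty$, so the functions agree for each $g$ and $n$. \qed

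\subsection{Proof of Main Theorem \ref{main2}}

We first show that each $f_c$ with non-zero mean has the form \eqref{fl}. We identify two families if they differ only by a constant in $2\pi i\mathbb Z$ added to $\ell_{0,1}$.

\begin{lem}\label{lem:bij}
For every family $\ell$, the series $Z[f_\ell]$ has the form \eqref{Z}, with cumulants
\begin{equation}\label{coef}
\kappa_{g;k_1,\dots,k_n}=\Res\;Q_{g,n}(k)\prod_{i=1}^nx(y_i)^{-k_i}\,dy_i .
\end{equation}
The map $\ell\mapsto\kappa$ is a bijection from families onto systems of cumulants with non-zero mean. The $S$-transform of $\kappa$ is $e^{-\ell_{0,1}}$.
\end{lem}

\begin{proof}
Set $w=0$ in Lemma \ref{lem:y}. The left side becomes $\prod_ik_i\partial_{p_{k_i}}Z[f_\ell]$ at $p=0$. Its connected part is the same derivative of $\log Z[f_\ell]$. The residue is multiplicative over disjoint sets of variables, so the connected part of the right side is the residue of the connected part of the integrand. Lemma \ref{lem:conn} now gives the form \eqref{Z} and formula \eqref{coef}.

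Let $y(x)$ be the inverse of $x(y)$. For $(g,n)=(0,1)$, \eqref{coef} reads $\kappa_{0;k}=\frac1k\Res x^{-k}y'(x)\,dx=[x^k]y(x)$. Thus $xR(x)=y(x)$, the mean is $e^{\ell_{0,1}(0)}\neq0$, and $S=e^{-\ell_{0,1}}$. For the other $(g,n)$, Lemma \ref{lem:conn} a) and \eqref{coef} give
\[
R_{g,n}=\ell_{g,n}\big(y(x_1),\dots,y(x_n)\big)\,y'(x_1)\cdots y'(x_n)+\Delta_{g,n},
\]
where the power series $\Delta_{g,n}$ depends only on the $\ell_{h,m}$ with $2h-2+m<2g-2+n$. It is symmetric, being the value of $R_{g,n}$ when $\ell_{g,n}=0$. Since $y'(0)\ne0$, these equations have a unique solution $\ell$ for any prescribed $\kappa$ with non-zero mean, by induction on $2g-2+n$.
\end{proof}

For $c$ with non-zero mean, let $\ell^c$ be the family given by the lemma. By Proposition \ref{prop:basic} b), it is characterized by $f_c=f_{\ell^c}$. The next lemma computes it.

\begin{lem}\label{lem:dual}
Let $c$ have non-zero mean and $(g,n)\ne(0,1)$. Then $L^c_{g,n}=\ell^c_{g,n}(y_1,\dots,y_n)$, and \eqref{inverse} holds.
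\end{lem}

\begin{proof}
Lemmas \ref{lem:x} and \ref{lem:y} compute the same quantity, and $x_i=x(y_i)$ is equivalent to $y_i=y_c(x_i)$. Take connected parts and the coefficient of $\hbar^{2g-2+n}$. With $x^{-k}=\prod_ix_i^{-k_i}$ and $\rho=\rho_1\cdots\rho_n$, we get
\[
\Res\;e^{\sum_iw_iy_i}\,x^{-k}\big(\rho\,P_{g,n}(w)-Q_{g,n}(k)\big)\,dy=0\qquad\text{for all }k_i\ge1.
\]
Integration by parts replaces each $w_i$ in $P_{g,n}(w)$ by $-\partial_{y_i}$. Since $-\partial_{y_i}\circ x^{-k}=x^{-k}\circ(-\partial_{y_i}+k_i\rho_i)$, the element
\[
Y(k)=\sum_r\prod_i(-\partial_{y_i}+k_i\rho_i)^{r_i}\big(\rho\,[w^r]P_{g,n}\big)-Q_{g,n}(k)\ \in\ \cR_n[k_1,\dots,k_n]
\]
satisfies $\Res e^{\sum w_iy_i}x^{-k}Y(k)\,dy=0$ for all $k_i\ge1$. Expanding in $w$, we find that $\Res\phi\,x^{-k}Y(k)\,dy=0$ for every monomial $\phi$ in $y$, and hence for every power series $\phi$.

Fix $j\in\mathbb Z^n$. If $k_i\ge\max(j_i,1)$ for all $i$, then $\phi=\prod_ix_i^{k_i}y_i^{-j_i}$ is a power series. For all such $k$ we therefore have $\Res\prod_iy_i^{-j_i}\,Y(k)\,dy=0$. This residue is a polynomial in $k$, so it vanishes identically. As $j$ is arbitrary, $Y=0$.

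By Lemma \ref{lem:conn} a), $Q_{g,n}(0)=\ell^c_{g,n}+\delta_{g,0}\delta_{n,2}(y_1-y_2)^{-2}-\delta_{n,1}\epsilon_g$. The identity $Y(0)=0$ is thus the first claim.

For the second, take the residue of $x^{-k}Y(k)\,dy=0$ for an arbitrary $k\in\mathbb Z^n$. The terms with $r\ne0$ are derivatives, so
\[
\Res\;x^{-k}P_{g,n}(0)\prod_i\frac{dx_i}{x_i}=\Res\;x^{-k}\,\frac{Q_{g,n}(k)}{\rho}\prod_i\frac{dx_i}{x_i}.
\]
On the right, integration by parts replaces each $k_i$ in $Q_{g,n}(k)$ by $x_i\partial_{x_i}$. Hence $P_{g,n}(0)$ and the sum in \eqref{inverse} have the same coefficient of $x^k$ for every $k\in\mathbb Z^n$. By Lemma \ref{lem:conn} a), $P_{g,n}(0)=x_1\cdots x_nR^c_{g,n}+\delta_{g,0}\delta_{n,2}\,x_1x_2/(x_1-x_2)^2$. This proves \eqref{inverse}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Part a) is the combination of the two lemmas. For b), Proposition \ref{prop:basic} a) and \eqref{fl} give $f_{ab}=f_{\ell^a}f_{\ell^b}=f_{\ell^a+\ell^b}$. Hence $\ell^{ab}=\ell^a+\ell^b$.

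For c), Main Theorem \ref{main1} and \eqref{sub} give
\begin{equation}\label{yyy}
y_{ab}(x)=u(x)v(x)/x=y_a(u(x))=y_b(v(x)).
\end{equation}
So c) follows from a) and b) when both means are non-zero.

In general, regard the cumulants of $a$ and $b$ as indeterminates, and write $y_i=y_{ab}(x_i)$. The coefficients of $u$, $v$ and all the $R^{ab}_{h,m}$ are polynomials in the cumulants. By \eqref{forward}, each term of the identity in c) is a power series with polynomial coefficients, divided by a product of factors among
\[
x_i,\quad u_i,\quad v_i,\quad y_i,\quad y_{ab}'(x_i),\quad y_a'(u_i),\quad y_b'(v_i),\quad x_i-x_j,\quad u_i-u_j,\quad v_i-v_j,\quad y_i-y_j\qquad(i\ne j).
\]
After clearing denominators, each coefficient of the identity is a polynomial in finitely many cumulants. It vanishes whenever both means are non-zero, so it vanishes identically. If $R_{ab}\ne0$, then \eqref{yyy} shows that none of the listed factors is zero, and we may divide again. The last assertion of c) follows from \eqref{triang}.
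\end{proof}

\begin{rem}\label{rem:sharp}
Part b) cannot be extended to all variables by any other choice of transform. Let $s$ be semicircular, meaning that $\kappa^s_{0;2}=1$ is its only non-zero cumulant. Then $s\cdot1$ and $s\cdot(-1)$ have the same cumulants. A transform with values in a group that linearizes these two products takes the same value on $1$ and $-1$, so it does not determine the distribution.
\end{rem}

\section{Applications}\label{s6}

\subsection{Third order and genus one}

There are four hypertrees on three points. Put $\omega_c(x_1,x_2)=R^c_{0,2}(x_1,x_2)+(x_1-x_2)^{-2}$ and
\[
\Theta_c(x_1,x_2,x_3)=R^c_{0,3}(x_1,x_2,x_3)-\sum_{i=1}^3\frac{\partial}{\partial x_i}\Bigg[\frac{x_i}{y_c'(x_i)}\prod_{j\ne i}\omega_c(x_i,x_j)\Bigg].
\]
Formula \eqref{trees} says that $L^c_{0,3}=\Theta_c/\prod_iy_c'(x_i)$. Main Theorem \ref{main2} c) and \eqref{yyy} then give the third-order analogue of \eqref{als}.

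\begin{cor}
If $a$ and $b$ are free and $R_{ab}\ne0$, then
\[
\Theta_{ab}(x_1,x_2,x_3)=\Theta_a(u_1,u_2,u_3)\prod_{i=1}^3u'(x_i)+\Theta_b(v_1,v_2,v_3)\prod_{i=1}^3v'(x_i).
\]
\end{cor}

Suppose next that the cumulants of genus $\frac12$ vanish. Then \eqref{forward} gives, with $y=y_c(x)$ and $\rho=1/(xy_c'(x))$,
\[
L^c_{1,1}=\frac{R^c_{1,1}}{y_c'}-\partial_y\Big(\frac\rho2\,x^2R^c_{0,2}(x,x)-\frac\rho{24}\Big)+\frac1{24}\,\partial_y^2\Big(\rho\,(x\partial_x)^2y\Big)+\frac1{24y^2}.
\]
The identity $L^{ab}_{1,1}(x)=L^a_{1,1}(u(x))+L^b_{1,1}(v(x))$ then yields the genus-one correction $R^{ab}_{1,1}$.

\subsection{Product with a free Poisson element}

Call $b$ a free Poisson element of rate $t>0$ if $\kappa^b_{0;k}=t$ for all $k$ and its other cumulants vanish. Products with such an element were computed at second order in \cite[Section 6.1]{ALS}.

\begin{prop}
Let $b$ be a free Poisson element of rate $t$, free from a variable $a$ with non-zero mean. Then $S_{ab}(y)=S_a(y)/(t+y)$, and
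\[
\ell^{ab}_{g,1}(y)=\ell^a_{g,1}(y)+\epsilon_g(t+y)\quad(g>0),\qquad\qquad\ell^{ab}_{g,n}=\ell^a_{g,n}\quad(n\ge2).
\]
\end{prop}

\begin{proof}
We have $K^b_d=\sum_\pi t^{\#\pi}\hbar^{|\pi|}\pi$. By the content formula, $f_b(\lambda)=\prod_{(i,j)\in\lambda}(t+\hbar(j-i))$. On the other hand, telescoping along rows gives
\[
q_m(\lambda)=\sum_{(i,j)\in\lambda}\Big[\big(\hbar(j-i)+\tfrac\hbar2\big)^m-\big(\hbar(j-i)-\tfrac\hbar2\big)^m\Big].
\]
So if $\ell_{g,n}=0$ for $n\ge2$, then $\log f_\ell(\lambda)$ is the sum over the boxes of $\cS(\hbar\partial_y)\sum_g\hbar^{2g}\ell_{g,1}(y)$ at $y=\hbar(j-i)$. The choice $\ell_{g,1}(y)=\epsilon_g(t+y)$ gives $f_\ell=f_b$. Now apply Main Theorem \ref{main2} b).
\end{proof}

For $t=1$, $K^b_d$ is the element $\zeta$ in the proof of Proposition \ref{prop:basic}. By \eqref{mc}, the cumulants of $ab$ are then the moments of $a$. So for $n\geq2$, the series $\ell^a_{g,n}$ can be computed by applying \eqref{forward} to the moments of $a$ in place of its cumulants.

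\subsection{Centred factors}

When both means vanish, Main Theorem \ref{main2} does not apply, but Main Theorem \ref{main1} takes a simple form.

\begin{cor}
Let $a$ and $b$ be free with mean zero, and put $\theta=\kappa^a_{0;2}\kappa^b_{0;2}$. Then each $R^{ab}_{g,n}$ is a rational function that depends on finitely many cumulants of $a$ and $b$. Its denominator is a product of factors $1-\theta x_ix_j$ with $i\le j$.
\end{cor}

\begin{proof}
The solution of \eqref{sub} is $C_1=C_2=0$, so $u=v=0$ and $D(x_i,x_j)=1-\theta x_ix_j$. A cluster with an isolated vertex has weight zero. A cluster of colour $c$ and genus $h$ with vertex degrees $d_1,\dots,d_m\geq1$ has weight $\kappa^c_{h;d_1,\dots,d_m}$. The claim follows from Lemma \ref{lem:finite} and $-\partial_{x_1}\partial_{x_2}\log D=\theta/(1-\theta x_1x_2)^2$.
\end{proof}

For two free semicircular elements, every diagram has weight zero. The only non-zero cumulants of their product, in any order and genus, are therefore $\kappa_{0;k,k}=k$.

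\appendix
\section{An Application to Finite Free Probability}

Write a monic polynomial of degree $d$ as $\fp(x)=\sum_k(-1)^k\binom dk e_k(\fp)\,x^{d-k}$. The finite free multiplicative convolution is defined by $e_k(\fp\boxtimes_d\fq)=e_k(\fp)e_k(\fq)$. The finite free cumulants \cite{AP18} are defined by
\begin{equation}\label{ffc}
\sum_{k=0}^de_k(\fp)\frac{(-dz)^k}{k!}\equiv\exp\big(-d\,T_\fp(z)\big)\pmod{z^{d+1}},\qquad T_\fp(z)=\sum_{k=1}^d\kappa^{(d)}_k(\fp)\frac{z^k}k .
\end{equation}
Arizmendi, Garza-Vargas and Perales \cite{AGVP} expanded the cumulants of $\fp\boxtimes_d\fq$ in powers of $1/d$, with coefficients given by sums over permutations. The generating series of the first correction was found in \cite[Theorem A.1]{ALS}. We obtain all the others.

Put $R_a=T_\fp'$ and $R_b=T_\fq'$. Define $u$, $v$, $D$ and $\Pi_{cc'}$ as before, with every $x_i$ equal to $z$. Let $r^a_m=R_a^{(m-1)}(u)$ and $r^b_m=R_b^{(m-1)}(v)$. Let $\mathcal G_j$ be the finite set of connected multigraphs of cycle rank $j$ whose vertices have degree at least $3$ and are coloured $a$ or $b$. The weight of such a graph is the product of $r^c_m$ for each vertex of colour $c$ and degree $m$, and of $\Pi_{cc'}$ for each edge with ends of colours $c,c'$. Automorphisms act on half-edges.

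\begin{thm}
Modulo $z^{d+1}$,
\[
T_{\fp\boxtimes_d\fq}(z)\equiv T_\fp(u)+T_\fq(v)-\frac{uv}z+\frac1{2d}\log\Big(1-z^2R_a'(u)R_b'(v)\Big)+\sum_{j\ge2}\Big(-\frac1d\Big)^j\sum_{G\in\mathcal G_j}\frac{\wt(G)}{|\Aut G|}.
\]
\end{thm}

\begin{proof}
Let $a,b$ be free, with the given $R_a,R_b$ and no other non-zero cumulants, and take $N=1$. Then $Z_a(U)=\exp(T_\fp(U)/\hbar)$, $Z_b(V)=\exp(T_\fq(V)/\hbar)$, and $\langle U^kV^l\rangle=\delta_{kl}\,k!\,(\hbar z)^k$. The coefficient of each power of $z$ in $Z_{ab}(z)=\langle Z_aZ_b\rangle$ is a Laurent polynomial in $\hbar$, so we may set $\hbar=-1/d$. By \eqref{ffc}, $Z_{ab}(z)$ then agrees with $\exp(-d\,T_{\fp\boxtimes_d\fq}(z))$ modulo $z^{d+1}$.

Now follow the proof of \eqref{logZ} with $N=1$. Here \eqref{taylor} is the ordinary Taylor formula, so the terms of degree $m\geq3$ are $\hbar^{-1}r^a_mU^m/m!$ and $\hbar^{-1}r^b_mV^m/m!$. Wick's rule gives ordinary graphs, and a connected graph of cycle rank $j$ carries the factor $\hbar^{j-1}$. Each edge weight is divisible by $z$, so finitely many graphs contribute to each power of $z$. Multiplying by $\hbar=-1/d$ gives the formula.
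\end{proof}

For example, the sum over $\mathcal G_2$, which multiplies $d^{-2}$, is
\[
\frac18\sum_cr^c_4\,\Pi_{cc}^2+\sum_{c,c'}r^c_3\,r^{c'}_3\Big(\frac18\,\Pi_{cc}\Pi_{cc'}\Pi_{c'c'}+\frac1{12}\,\Pi_{cc'}^3\Big),\qquad c,c'\in\{a,b\}.
\]
If the cumulants of two sequences of polynomials have asymptotic expansions in $1/d$, substituting them in the theorem gives the expansion for their convolution to the same order. At order $1/d$ this recovers \cite[Theorem A.1]{ALS}.

\end{document}
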